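\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Deff}[The]{Definition}
\newtheorem{Exa}[The]{Example}
\newtheorem{Rem}[The]{Remark}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\card}{\operatorname{card}}

\title{\bf A SHORT PROOF OF THE NON-CLOSURE THEOREM
FOR LOCALLY FINITE $\om$-LANGUAGES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ressayre's locally finite $\om$-languages form a class $LOC_\om$ which
contains all regular $\om$-languages. Finkel showed that this class is not
closed under intersection with regular $\om$-languages of the form
$R.a^\om$, and therefore not under intersection or complementation. We give
a short self-contained proof. The counterexample is explicit: it is defined
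by three axioms on one involution, and $R=\{bb0,bb1\}^\star$. The only result
used without proof is the infinite Ramsey Theorem.
\end{abstract}

\section{Introduction}

By a theorem of B\"uchi \cite{bu62}, finite automata and monadic second order
sentences describe the same sets of infinite words, the regular
$\om$-languages. This class is a Boolean algebra, and its emptiness problem is
decidable.

Ressayre \cite{ress} obtained a larger class $LOC_\om$ by allowing
existential quantification over relations and functions of any arity. In
return, the first order part of the formula has to be universal, and has to
bound the number of steps needed to generate a substructure. Every regular
$\om$-language belongs to $LOC_\om$ \cite{loc}, and emptiness remains
decidable \cite{ress,fr}. Ressayre asked whether the Boolean closure
properties survive as well. Finkel, who had studied the closure properties
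for finite words in \cite{loc}, gave a negative answer in \cite{clo}; this is
Theorem \ref{main} below.

The proof in \cite{clo} has two parts. The first shows that, if $LOC_\om$ were
closed under intersection with the regular $\om$-languages $R.a^\om$, then
every recursively enumerable language could be obtained by erasing letters
from a language $L$ with $L.a^\om\in LOC_\om$. It uses two closure lemmas for
morphisms, Nivat's Theorem, the theorem that the Antidyck language generates
the rational cone of recursively enumerable languages \cite{fzv}, and two
results of \cite{loc}, on the Antidyck language and on the $\om$-Kleene
closure. The second part builds indiscernibles with parameters, and compares
the values of terms on them to rule out $\{0^n1^p\mid p>2^n\}$.

Finkel later proved that all members of $LOC_\om$ are analytic sets and that
some are not Borel \cite{top}. With Suslin's Theorem, this gives another
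proof of non-closure under complementation. That argument does not apply to
intersection, under which the analytic sets are closed.

The proof below keeps the underlying idea of \cite{clo}, which is to apply
Ramsey's Theorem to the final segment $a^\om$ and to oppose a polynomial bound
to an exponential one. It simplifies both parts.
\begin{itemize}
\item The whole first part is replaced by one explicit example and a count of
letters (Lemma \ref{double}). All that remains of the Antidyck language is the
idea of matching letters in first-in, first-out order.
\item The second part needs no indiscernibles. We colour each set of $k$
positions of $a^\om$ by the part of the finite prefix that it generates, and
the polynomial bound follows at once (Lemma \ref{short}). Colouring tuples by
the values they take in a fixed finite set is a familiar device; it is the
usual way to derive Friedman's thin set theorem \cite{fri} from Ramsey's
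Theorem.
\end{itemize}
The last step, from intersection to complementation, goes through closure
under union as in \cite{clo}, and we include its proof.

Section 2 contains the definitions and the two $\om$-languages that we shall
intersect. Section 3 contains the theorem and its proof.

\section{Definitions and examples}

\subsection{Definitions}

The notation is that of \cite{clo}. Alphabets and signatures are finite. An
$\om$-word over an alphabet $\Ga$ is viewed as a structure in the signature
$\Lambda_\Ga=\{<,(P_d)_{d\in\Ga}\}$. Its elements are the positions of the
word, with their natural order, and $P_d$ holds at the positions carrying the
letter $d$. The length of a finite word $u$ is $|u|$, and the complement of
$A\subseteq\Ga^\om$ is $A^-$.

For a subset $X$ of a structure $M$, let $cl^1(X,M)$ consist of $X$, the
constants of $M$, and the values of the functions of $M$ on tuples from $X$.
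Iterating this operation $n$ times gives $cl^n(X,M)$. The union $cl(X,M)$ of
these sets is the substructure generated by $X$.

\begin{Deff}
A first order sentence $\vp$ is \emph{locally finite}, or \emph{local} for
short, if there is an integer $N\geq 1$ such that, for every model $M$ of
$\vp$ and every subset $X$ of $M$,
\[
cl(X,M)\models\vp \qquad\text{and}\qquad cl(X,M)=cl^N(X,M).
\]
\end{Deff}

The first condition holds for every sentence equivalent to a universal one.
We express the second by saying that closure takes at most $N$ steps.

\begin{Deff}
For a sentence $\vp$ in a signature containing $\Lambda_\Ga$, let
$L_\om(\vp)$ be the set of $\om$-words over $\Ga$ which can be expanded to a
model of $\vp$. The $\om$-languages $L_\om(\vp)$ with $\vp$ local are called
\emph{local}, and $LOC_\om$ is their class.
\end{Deff}

\subsection{Two examples of local $\om$-languages}

From now on $\Si=\{0,1,b\}$ and $\Ga=\Si\cup\{a\}$. Both sentences below
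tacitly include the universal axioms stating that $<$ is a linear order and
that every element carries exactly one letter.

\begin{Exa}\label{exK}
Let $f$ be a unary function symbol, and let $\vp$ be the conjunction of
\begin{enumerate}
\item[(1)] $\forall x\;[\,f(f(x))=x\,]$,
\item[(2)] $\forall x\;[\,P_b(x)\rightarrow\neg P_b(f(x))\,]$,
\item[(3)] $\forall xyz\;\neg[\,x<y<z<f(x)\wedge P_1(y)\wedge P_1(z)\,]$.
\end{enumerate}
Thus each $b$ is matched with a letter other than $b$, and at most one $1$
lies between two matched letters. The sentence is universal, and by (1)
closure takes one step. So $K=L_\om(\vp)$ is local.
\end{Exa}

The second example is a special case of the fact that regular
$\om$-languages are local. We check it directly so as not to depend on that
fact.

\begin{Exa}\label{exR}
Let $R=\{bb0,bb1\}^\star$. Then $R.a^\om$ is local.
\end{Exa}

\begin{proof}
Take a unary function symbol $g$ and a constant $e$. Let $B(x)$ be the formula
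\begin{align*}
&x<g(x)<g^2(x)\ \wedge\ \forall y\,[\,x<y<g^2(x)\rightarrow y=g(x)\,]\\
&\quad\wedge\ P_b(x)\wedge P_b(g(x))\wedge[\,P_0(g^2(x))\vee P_1(g^2(x))\,].
\end{align*}
It says that $x$, $g(x)$, $g^2(x)$ are consecutive and spell $bb0$ or $bb1$.
Let $\psi$ be the conjunction of
\begin{enumerate}
\item[(4)] $\forall x\;[\,g^3(x)=x\,]$,
\item[(5)] $P_a(e)\wedge\forall xy\;[\,(P_a(x)\wedge x<y)\rightarrow P_a(y)\,]$,
\item[(6)] $\forall x\;[\,P_a(x)\vee B(x)\vee B(g(x))\vee B(g^2(x))\,]$.
\end{enumerate}
This is equivalent to a universal sentence, and by (4) closure takes at most
three steps. So $\psi$ is local.

By (5), a word of $L_\om(\psi)$ has the form $u.a^\om$ with $u\in\Si^\star$.
By (4) and (6), the orbits of $g$ partition $u$ into factors $bb0$ and $bb1$,
so $u\in R$. Conversely, if $u\in R$, we expand $u.a^\om$ to a model of $\psi$
by letting $g$ send each position of a factor $bb0$ or $bb1$ cyclically to the
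next one and fix the letters $a$, and by taking any $a$ for $e$.
\end{proof}

\section{Non-closure properties of locally finite $\om$-languages}

\begin{The}[Finkel \cite{clo}]\label{main}
There are a local $\om$-language $K$, a rational language
$R\subseteq\Si^\star$ and a letter $a\notin\Si$ such that $K\cap R.a^\om$ is
not local. Moreover, $LOC_\om$ is closed neither under intersection nor under
complementation.
\end{The}

We take $K$ and $R$ from Examples \ref{exK} and \ref{exR}. The first assertion
will follow from two lemmas. One shows that, in $K\cap R.a^\om$, a prefix with
$n$ letters $1$ is exponentially long. The other shows that, in a local
$\om$-language, polynomial length is always enough.

\begin{Lem}\label{double}
Let $u=bbd_1\,bbd_2\ldots bbd_m$, where $d_1,\ldots,d_m\in\{0,1\}$. Then
$u.a^\om\in K$ if and only if
\begin{equation}\tag{$*$}
t\geq 2s\quad\text{whenever } s<t \text{ and } d_s=d_t=1.
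\end{equation}
\end{Lem}

\begin{proof}
Suppose that $f$ satisfies (1)--(3) on $u.a^\om$, and let $s<t$ with
$d_s=d_t=1$. There are $2s$ letters $b$ before $d_s$. By (2) and (3), $f$ sends
each of them to a letter which is not a $b$ and does not come after $d_t$, that
is, to one of $d_1,\ldots,d_t$. By (1), $f$ is injective. Hence $2s\leq t$.

Conversely, assume $(*)$. For $1\leq j\leq 2m$, let $p_j$ be the position of
the $j$-th $b$ of $u.a^\om$, and $q_j$ the position of the $j$-th letter other
than $b$. Note that $p_j<q_j$. Let $f$ exchange $p_j$ and $q_j$ for each $j$
and fix all other positions. Then (1) and (2) hold. If (3) failed, two letters
$d_s=d_t=1$ with $s<t$ would lie strictly between some $p_j$ and $q_j$. Since
$p_j$ precedes $d_s$, we would have $j\leq 2s$. Since $d_t$ precedes $q_j$, we
would have $t<j$. This gives $t<2s$, contrary to $(*)$.
\end{proof}

The next proof uses the infinite Ramsey Theorem \cite{ram}: if the $k$-element
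subsets of an infinite set are coloured with finitely many colours, then some
infinite subset has all its $k$-element subsets of the same colour.

\begin{Lem}\label{short}
For every local $\om$-language $A\subseteq\Ga^\om$ there are integers
$c,k\geq1$ such that the following holds for all $n$. If $A$ contains a word
$u.a^\om$ where $u\in\Si^\star$ has exactly $n$ letters $1$, then it contains
such a word with $|u|\leq c(n+k)^k$.
\end{Lem}

\begin{proof}
Let $A=L_\om(\theta)$, where $\theta$ is local and closure takes at most $N$
steps. Up to renaming variables, there are only finitely many terms of depth
at most $N$. Write them as $\tau_1,\ldots,\tau_c$, with variables among
$x_1,\ldots,x_k$. Then, for every non-empty subset $Y$ of a model $M$ of
$\theta$,
\begin{equation}\tag{$**$}
cl(Y,M)=\{\,\tau_i(y_1,\ldots,y_k)\mid 1\leq i\leq c,\ \ y_1,\ldots,y_k\in Y\,\}.
\end{equation}

Expand $u.a^\om$ to a model $M$ of $\theta$. Let $U$ be the finite set of
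positions of $u$, and let $X\subseteq U$ be the set of the $n$ positions
carrying $1$. Give each $k$-element set $S$ of positions carrying $a$ the
colour
\[
U\cap cl(X\cup S,M).
\]
There are finitely many colours, since they are subsets of $U$. By Ramsey's
Theorem, there is an infinite set $H$ of positions carrying $a$ whose
$k$-element subsets all have the same colour $V$. We have $X\subseteq V$, and
$\card(V)\leq c(n+k)^k$ by $(**)$.

Again by $(**)$, the set $cl(X\cup H,M)$ is the union of the sets
$cl(X\cup S,M)$, where $S$ ranges over the $k$-element subsets of $H$. Its
intersection with $U$ is therefore $V$. Its other elements are infinitely many
positions carrying $a$. So this substructure spells the $\om$-word $v.a^\om$,
where $v$ is the subword of $u$ on the positions in $V$. Being a substructure
of $M$, it satisfies $\theta$. Thus $v.a^\om\in A$, the word $v$ has exactly
$n$ letters $1$, and $|v|\leq c(n+k)^k$.
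\end{proof}

For complementation we also need the following lemma. The construction is
essentially that of \cite{clo}.

\begin{Lem}\label{union}
The union of two local $\om$-languages over $\Ga$ is local.
\end{Lem}

\begin{proof}
Let $\theta_1$ and $\theta_2$ be local sentences for which closure takes at
most $N$ steps. Rename symbols so that their signatures share only
$\Lambda_\Ga$. Let $\pi_i$ be the universal sentence stating that every
function of $\theta_i$ returns its first argument, and put
\[
\chi=(\theta_1\wedge\pi_2)\vee(\theta_2\wedge\pi_1).
\]
Each disjunct passes to substructures. In a model of either disjunct, closure
takes at most $N+1$ steps: the first step adds all the constants, and after
that only the functions of one $\theta_i$ can add elements. So $\chi$ is local.
Every model of $\theta_1$ or $\theta_2$ expands to a model of $\chi$, by taking
first projections for the missing functions and interpreting the other missing
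symbols arbitrarily. As $\chi$ implies $\theta_1\vee\theta_2$, we get
$L_\om(\chi)=L_\om(\theta_1)\cup L_\om(\theta_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=K\cap R.a^\om$ and $n\geq1$. By Lemma \ref{double}, $A$ contains a word
$u.a^\om$ with exactly $n$ letters $1$: take $m=2^{n-1}$, and let $d_t=1$
exactly for $t=1,2,4,\ldots,2^{n-1}$. By the same lemma, in every word $u.a^\om$
of $A$ with $n$ letters $1$, the last of them is a $d_t$ with $t\geq2^{n-1}$,
so that $|u|\geq 2^{n-1}$. If $A$ were local, Lemma \ref{short} would give $c$
and $k$ such that
\[
2^{n-1}\leq c(n+k)^k\qquad\text{for all } n\geq 1,
\]
which is impossible. So $K\cap R.a^\om$ is not local.

Since $K$ and $R.a^\om$ are both local, $LOC_\om$ is not closed under
intersection. If it were closed under complementation, then
$A=(K^-\cup(R.a^\om)^-)^-$ would be local by Lemma \ref{union}, a
contradiction.
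\end{proof}

\begin{Rem}
After a renaming of letters, Lemma \ref{short} also shows at once that
$\{0^n1^p2^\om\mid p>2^n\}$ is not local. This is the explicit non-local
$\om$-language obtained in \cite{clo}.
\end{Rem}

\end{document}
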